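\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{\bf A short proof of Lipschitz stability for a conformal class of
anisotropic conductivities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small\textbf{Abstract.} We give a short proof of the theorem of
Gaburro and Sincich that a conductivity $\gamma A$, with $A$ a known Lipschitz
matrix and $\gamma$ piecewise constant on a known partition, depends in a
Lipschitz way on the local Dirichlet-to-Neumann map. As in their theorem, the
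constant depends on the a-priori data only. The proof uses the Dirichlet
principle, the Riesz representation theorem, one weak limit and weak unique
continuation. It also covers Lipschitz interfaces and every dimension
$n\ge2$.}

\section{Introduction}\label{sec1}

This paper concerns the stable determination of an anisotropic conductivity
which is known up to a piecewise constant factor. We begin with the setting.
If a body $\Omega\subset\R^n$ has conductivity $\sigma$, a symmetric and
positive definite matrix field, then a voltage $f$ applied on its boundary
induces the potential $u$ which solves
\begin{equation}\label{eq:cond}
\dv(\sigma\nabla u)=0\quad\text{in }\Omega,\qquad
u=f\quad\text{on }\partial\Omega .
\end{equation}
The local Dirichlet-to-Neumann (D-N) map $\Lambda^\Sigma_\sigma$ records the
current $\sigma\nabla u\cdot\nu$ on an open set $\Sigma\subset\partial\Omega$,
for all voltages supported in $\Sigma$. The inverse conductivity problem, posed
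by Calder\'on \cite{C}, asks for the recovery of $\sigma$ from such data.

For isotropic conductivities, fundamental uniqueness results are due to Kohn
and Vogelius \cite{K-V} and to Sylvester and Uhlmann \cite{S-U}. Under
smoothness bounds the stability is logarithmic, by Alessandrini \cite{A}, and
no better, by Mandache \cite{Ma}. Alessandrini and Vessella \cite{A-V} found
that it becomes Lipschitz if the conductivity is piecewise constant on a known
partition $D_1,\dots,D_N$, although the constant must grow exponentially with
$N$ \cite{R}. Gaburro and Sincich \cite{G-S} extended their estimate to
\[
\sigma(x)=\sum_{j=1}^N\gamma_j\,\chi_{D_j}(x)\,A(x),
\]
where $A$ is a known Lipschitz matrix field and the numbers $\gamma_j$ are
unknown. In this result the constant is the same for all domains, partitions
and matrices $A$ which satisfy given a-priori bounds.

The proof in \cite{G-S} combines asymptotics of the Green function at
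$C^{1,\alpha}$ interfaces, which rest on gradient estimates for transmission
problems, with iterated quantitative unique continuation. The same scheme is
applied in \cite{F-G-S} to piecewise affine factors and flat interfaces. For a
Schr\"odinger equation, R\"uland and Sincich \cite{R-S} reorganize it into a
boundary stability estimate and a quantitative Runge approximation. A softer
method was introduced by Harrach and Meftahi \cite{H-M} and applied to
conductivities by Harrach \cite{H}. It is based on monotonicity, compactness
and the localized potentials of \cite{Ge} (for the anisotropic case of the
latter see \cite{G-J-Z}). The theorem of \cite{H} concerns isotropic piecewise
analytic conductivities in a smooth domain. Its constant depends on that domain
and on the chosen finite-dimensional space, so it does not give the uniform
estimate of \cite{G-S}.

Here we prove the theorem of \cite{G-S}, uniformity included, by a short direct
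argument. If the estimate failed, the Dirichlet principle and duality would
produce, in the limit, a potential which is generated by a source and a sink in
one subdomain and which vanishes just outside $\Sigma$. By unique continuation
it would vanish all around the source. This is absurd, since the flux out of a
source is not zero.

The closest earlier work is \cite{H}. From it we take the plan of normalizing
the difference of the conductivities and then using monotonicity and
compactness. The monotonicity inequality goes back to \cite{K-S-S,I}. The
duality between approximation and unique continuation is due to Lax \cite{La}
and Malgrange \cite{Mal}, and the principle that sources located elsewhere
cannot hide an interior source is the basis of \cite{Ge}. Continuing a solution
along a chain of subdomains is standard \cite{K-V,A-V}. Compactness of
uniformly Lipschitz domains is due to Chenais \cite{Ch}, and Alberti \cite{Al}
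has used an argument by contradiction to make a Runge constant uniform over
coefficients and convex subdomains.

What we add is to apply the duality \emph{before} passing to the limit, and
only to test functions supported along a chain. After that a single weakly
convergent sequence remains. We need no Green functions, no regularity theory
and no propagation of smallness. Nor do we construct localized potentials,
differentiate the D-N map, or study its continuity with respect to the domain.
The only substantial result we quote is the classical weak unique continuation
property for Lipschitz coefficients. As in \cite{H}, the argument gives no
formula for the constant, whereas the constant of \cite{G-S} can in principle
be traced through the proof.

Section \ref{sec2} contains the assumptions and the main result, Theorem
\ref{main}. In Section \ref{sec3} we state two propositions and deduce the
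theorem from them. The propositions are proved in Section \ref{sec4}.

\section{Main Result}\label{sec2}

\subsection{Notation and definitions}

Let $n\ge2$. We write $x=(x',x_n)\in\R^{n-1}\times\R$. The open ball of centre
$x$ and radius $r$ is $B_r(x)$, the ball of radius $r$ about the origin of
$\R^{n-1}$ is $B'_r$, and $Q_r=B'_r\times(-r,r)$. A domain is a non-empty
connected open set. Functions in $H^1_0(\Omega)$ are extended by zero to
$\R^n$.

\begin{definition}
A domain $D$ is \emph{of Lipschitz class with constants $r_0,L$} if each
$P\in\partial D$ is the origin of a Cartesian coordinate system in which
\[
D\cap Q_{r_0}=\{x\in Q_{r_0}: x_n>\varphi(x')\},
\]
where $\varphi$ is $L$-Lipschitz on $B'_{r_0}$ and $\varphi(0)=0$.
\end{definition}

\begin{definition}
Let $H^{1/2}_{co}(\Sigma)=\{f\in H^{1/2}(\partial\Omega):\supp
f\subset\Sigma\}$. The \emph{local D-N map} acts from this space to its dual by
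\[
\langle\Lambda^\Sigma_\sigma f,g\rangle=\int_\Omega\sigma\nabla u\cdot\nabla\phi,
\]
where $u\in H^1(\Omega)$ solves \eqref{eq:cond} and $\phi\in H^1(\Omega)$ has
trace $g$. The corresponding operator norm is denoted by $\|\cdot\|_*$.
\end{definition}

We give $H^{1/2}(\partial\Omega)$ the quotient norm induced by $H^1(\Omega)$.
The other usual norms serve equally well, because we use only the trace
inequality, with a constant controlled by the a-priori data.

\subsection{Our assumptions}\label{ass}

\subsubsection{The domain and its partition}

\begin{enumerate}
\item $\Omega$ is a domain of Lipschitz class with constants $r_0,L$, and
$|\Omega|\le Nr_0^n$. The set $\Sigma\subset\partial\Omega$ is open and
non-empty.
\item $D_1,\dots,D_N\subset\Omega$ are pairwise disjoint domains of Lipschitz
class with constants $r_0,L$, and $\overline\Omega=\bigcup_j\overline{D_j}$.
\item Every $D_j$ is the last member of a \emph{chain}. By this we mean a list
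of distinct subdomains $D_{j_1},\dots,D_{j_K}$, with points
$P_k\in\partial D_{j_k}$, such that the balls $V_k=B_{r_0/3}(P_k)$ satisfy
\begin{equation}\label{chain}
\begin{gathered}
V_1\cap\Omega\subset D_{j_1},\qquad V_1\cap\partial\Omega\subset\Sigma,\\
V_k\subset\Omega\cap\big(\overline{D_{j_{k-1}}}\cup\overline{D_{j_k}}\big)
\qquad(2\le k\le K).
\end{gathered}
\end{equation}
\end{enumerate}

\subsubsection{The conductivity: the class $\mathcal C$}

We are given a symmetric matrix field $A$ on $\Omega$ such that
\begin{equation}\label{A}
\lambda^{-1}I\le A(x)\le\lambda I,\qquad |A(x)-A(y)|\le\bar A\,|x-y|
\qquad(x,y\in\Omega).
\end{equation}
The class $\mathcal C$ consists of the conductivities
\[
\sigma=\sum_{j=1}^N\gamma_j\chi_{D_j}A,\qquad
\bar\gamma\le\gamma_j\le\bar\gamma^{-1}.
\]
The positive numbers $n,N,r_0,L,\lambda,\bar\gamma,\bar A$ are the
\emph{a-priori data}. The letter $C$ stands for positive constants which depend
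on them only.

\begin{theorem}\label{main}
There is a constant $C$, depending on the a-priori data only, such that for all
$\Omega$, $\Sigma$, $D_1,\dots,D_N$ and $A$ as in Section \ref{ass}, and all
$\sigma^{(1)},\sigma^{(2)}\in\mathcal C$,
\begin{equation}\label{stab}
\|\sigma^{(1)}-\sigma^{(2)}\|_{L^\infty(\Omega)}\le
C\,\|\Lambda^\Sigma_{\sigma^{(1)}}-\Lambda^\Sigma_{\sigma^{(2)}}\|_* .
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 2.1]{G-S}. There $n\ge3$, and a
$C^{1,\alpha}$ graph $\Sigma_k$ through $P_k$ is assumed to split a cylinder
$Q_{r_0/3}$ centred at $P_k$ into a part in $D_{j_k}$ and a part in
$D_{j_{k-1}}$ (outside $\Omega$ if $k=1$), with $\Sigma_1\subset\Sigma$ and
$\Sigma_k\subset\Omega$ for $k\ge2$. This cylinder contains $V_k$, so
\eqref{chain} holds. Repetitions in a chain are removed by deleting loops.
(When $N=1$, we read the hypothesis on $\Sigma_1$ as the case $k=1$ of this
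condition, as the proof in \cite{G-S} does.) Our constant does not involve the
$C^{1,\alpha}$ bounds.
\end{remark}

\section{Proof of the main result}\label{sec3}

The proof rests on a duality estimate, a compactness property of Lipschitz
domains, and unique continuation. We state these first.

\subsection{Duality along a chain}

Given $\sigma^{(1)}\ne\sigma^{(2)}$ in $\mathcal C$, we put
\[
\varepsilon=\|\Lambda^\Sigma_{\sigma^{(1)}}-\Lambda^\Sigma_{\sigma^{(2)}}\|_*,
\qquad E=\max_j|\gamma^{(1)}_j-\gamma^{(2)}_j|,\qquad
h_j=\frac{\gamma^{(1)}_j-\gamma^{(2)}_j}{E}\in[-1,1].
\]
If the subdomains are numbered so that $D_1,\dots,D_K$ is a chain, we also put
\[
\W=\bigcup_{k=1}^K(V_k\cup D_k),\qquad
\tau=\Big(\frac\varepsilon E+\sum_{k<K}|h_k|\Big)^{1/2}.
\]
Note that the open set $\W$ reaches outside $\Omega$, through $\Sigma$.

\begin{proposition}[Duality]\label{dual}
Let $D_1,\dots,D_K$ be a chain with $h_K>0$, and let $F\in L^2(\R^n;\R^n)$
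vanish outside $D_K$. Then there is $w\in H^1_0(\Omega)$ such that
\begin{equation}\label{wbound}
\|w\|_{H^1(\R^n)}\le Ch_K^{-1/2}\|F\|_{L^2}
\end{equation}
and, for every $v\in C_0^\infty(\W)$,
\begin{equation}\label{weq}
\Big|\int_\Omega\sigma^{(1)}\nabla w\cdot\nabla v-\int_{\R^n}F\cdot\nabla v\Big|
\le C\tau h_K^{-1/2}\|F\|_{L^2}\|v\|_{H^1(\R^n)} .
\end{equation}
\end{proposition}

\subsection{Compactness and unique continuation}

The next statement is a variant of the theorem of Chenais \cite{Ch}. We prove
it in the form we need.

\begin{proposition}[Limits of Lipschitz domains]\label{comp}
Let $D^m$, $m\in\mathbb N$, be domains of Lipschitz class with constants
$r_0,L$, with $|D^m|\le Nr_0^n$. Their diameters are uniformly bounded. If they
all lie in one ball, then there is a domain $D$ such that, along a subsequence,
\begin{enumerate}
\item[(a)] each compact subset of $D$ lies in $D^m$ for large $m$;
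\item[(b)] $\chi_{D^m}\to\chi_D$ almost everywhere;
\item[(c)] if $P^m\in\partial D^m$ and $P^m\to P$, then every neighbourhood of
$P$ meets both $D$ and $\R^n\setminus\overline D$.
\end{enumerate}
\end{proposition}

\begin{theorem}[Weak unique continuation \cite{A-K-S,G-L}; see also
\cite{A-R-R-V}]\label{ucp}
Let $A$ be a symmetric, uniformly elliptic, Lipschitz matrix field on a domain
$G\subset\R^n$. If $w\in H^1_{loc}(G)$ solves $\dv(A\nabla w)=0$ in $G$ and
vanishes on a non-empty open subset of $G$, then $w=0$ in $G$.
\end{theorem}

\subsection{Proof of Theorem \ref{main}}

Since $\|\sigma^{(1)}-\sigma^{(2)}\|_{L^\infty(\Omega)}\le\lambda E$, it is
enough to show that $E\le C\varepsilon$. Suppose that this is false for some
a-priori data. Then there is a sequence of domains, sets $\Sigma$, partitions,
matrices $A$ and pairs of conductivities, all with these data and marked by a
superscript $m$, such that
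\[
E^m>0,\qquad \varepsilon^m/E^m\to0 .
\]
We pass to subsequences without changing notation.

\medskip\noindent\emph{Step 1. The limit chain.}
For each $m$ choose a chain ending at a subdomain where $|h^m_j|=1$, and number
the subdomains so that this chain comes first. We may assume that its length
does not depend on $m$ and that $h^m_j\to h_j$ for every $j$. Cut the chain at
the first index $K$ with $h_K\ne0$. After exchanging the two conductivities if
necessary, the chains $D^m_1,\dots,D^m_K$ satisfy
\begin{equation}\label{small}
h^m_K\to h_K>0,\qquad \tau^m\to0 .
\end{equation}

Translate so that $P^m_1=0$. By Proposition \ref{comp} all the $\Omega^m$ then
lie in one ball. Extend each $A^m$ to $\R^n$ so that \eqref{A} holds with
$C\bar A$ in place of $\bar A$. For this, extend the entries as Lipschitz
functions and project onto the closed convex set of symmetric matrices between
$\lambda^{-1}I$ and $\lambda I$. By the Arzel\`a--Ascoli theorem and
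Proposition \ref{comp} we may assume that $A^m\to A$ locally uniformly and
that, for $k\le K$,
\[
\gamma_k^{(1),m}\to\gamma_k>0,\qquad P^m_k\to P_k,\qquad
D^m_k\to D_k\ \text{ in the sense of (a)--(c)} .
\]
From now on symbols without $m$ refer to the limit. In particular
\[
V_k=B_{r_0/3}(P_k),\qquad \W=\bigcup_{k=1}^K(V_k\cup D_k),\qquad
\sigma=\sum_{k=1}^K\gamma_k\chi_{D_k}A .
\]
From \eqref{chain} and (a), (b), (c) respectively, we obtain:
\begin{enumerate}
\item[(i)] the $D_k$ are pairwise disjoint, and $V_k\cap D_K=\emptyset$ for
$k<K$;
\item[(ii)] $V_k\subset D_{k-1}\cup D_k$ up to a null set, for $k\ge2$;
\item[(iii)] $V_k\cup D_k$ is connected, and
$V_k\setminus\overline{D_k}\ne\emptyset$.
\end{enumerate}

\medskip\noindent\emph{Step 2. A source and a sink.}
Fix a closed ball $\overline{B_{4\rho}(y)}\subset D_K$, a vector $e$ with
$|e|=3\rho$, and $\psi\in C_0^\infty(B_\rho(y))$ with $\int\psi=1$. The field
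$F(x)=e\int_0^1\psi(x-te)\,dt$ is supported in $B_{4\rho}(y)$, and
\[
\dv F=\psi-\psi(\cdot-e).
\]
Thus $\dv F$ is supported in the two disjoint balls
$S_+=\overline{B_\rho(y)}$ and $S_-=\overline{B_\rho(y+e)}$.

By (a), $F$ vanishes outside $D^m_K$ for large $m$. Let
$w^m\in H^1_0(\Omega^m)$ be given by Proposition \ref{dual}. By \eqref{wbound}
and \eqref{small} we may assume that $w^m\rightharpoonup w$ weakly in
$H^1(\R^n)$. If $v\in C_0^\infty(\W)$, then $\supp v\subset\W^m$ for large $m$,
by (a). Moreover, by (b) and dominated convergence,
\[
\chi_{\Omega^m}\,\sigma^{(1),m}\nabla v
=\sum_{k=1}^K\gamma_k^{(1),m}\chi_{D^m_k}A^m\nabla v
\longrightarrow\sigma\nabla v\qquad\text{in }L^2(\R^n).
\]
Hence \eqref{weq} and \eqref{small} give
\begin{equation}\label{limit}
\int_{\R^n}\sigma\nabla w\cdot\nabla v=\int_{\R^n}F\cdot\nabla v
\qquad\text{for every }v\in C_0^\infty(\W).
\end{equation}

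\medskip\noindent\emph{Step 3. Continuation along the chain.}
We claim that, for $k=1,\dots,K$,
\begin{equation}\label{claim}
w=0\quad\text{a.e. in }V_k\setminus D_k .
\end{equation}
Since $V_1\cap\Omega^m\subset D^m_1$, we have $(1-\chi_{D^m_1})w^m=0$ a.e. in
$V_1$. Letting $m\to\infty$ gives the case $k=1$.

Assume \eqref{claim} for some $k\le K$. The gradient of a Sobolev function
vanishes a.e. on its zero set, so $\sigma\nabla w=\gamma_kA\nabla w$ a.e. in
$V_k\cup D_k$. The interface therefore disappears from \eqref{limit}, which
becomes
\begin{equation}\label{nojump}
\gamma_k\dv(A\nabla w)=\dv F\qquad\text{in }V_k\cup D_k .
\end{equation}
If $k<K$, the right-hand side is zero there, by (i). Since $w$ vanishes on
$V_k\setminus\overline{D_k}$, Theorem \ref{ucp} and (iii) give $w=0$ in $D_k$.
By (ii) this implies \eqref{claim} for $k+1$, and the claim is proved.

Now take $k=K$ in \eqref{nojump}. Removing two disjoint closed balls from a
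domain does not disconnect it, as $n\ge2$. So Theorem \ref{ucp} gives $w=0$ in
$(V_K\cup D_K)\setminus(S_+\cup S_-)$. Choose
$v\in C_0^\infty(D_K\setminus S_-)$ equal to $1$ near $S_+$. Then $w$ vanishes
in a neighbourhood of $\supp\nabla v$, and \eqref{limit} yields
\[
0=\int_{\R^n}F\cdot\nabla v=-\int_{\R^n}v\,\dv F=-\int_{\R^n}\psi=-1 .
\]
This contradiction proves the theorem.\qed

\section{Proof of technical propositions}\label{sec4}

\subsection{Proof of the duality estimate}

\begin{proof}[Proof of Proposition \ref{dual}]
Write $(a,b)=\int_\Omega\sigma^{(1)}\nabla a\cdot\nabla b$. By the Poincar\'e
inequality and the bound on $|\Omega|$, this is a scalar product on
$H^1_0(\Omega)$, and $\|a\|^2_{H^1}\le C(a,a)$ on that space.

Let $v\in C_0^\infty(\W)$. By \eqref{chain}, the trace $f=v|_{\partial\Omega}$
belongs to $H^{1/2}_{co}(\Sigma)$, and $v=0$ on $D_j$ for $j>K$. In $\Omega$
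write
\[
v=u+z,\qquad z\in H^1_0(\Omega),
\]
where $u$ solves \eqref{eq:cond} with $\sigma=\sigma^{(1)}$. Then $z$ depends
linearly on $v$, and $(u,\phi)=0$ for all $\phi\in H^1_0(\Omega)$. In
particular $(u,u)\le(v,v)$.

We have $\langle\Lambda^\Sigma_{\sigma^{(1)}}f,f\rangle=(u,u)$, while the
Dirichlet principle gives
$\langle\Lambda^\Sigma_{\sigma^{(2)}}f,f\rangle\le
\int_\Omega\sigma^{(2)}\nabla u\cdot\nabla u$. Subtracting, dividing by $E$ and
using the trace inequality, we get
\[
\sum_{j=1}^Nh_j\int_{D_j}A\nabla u\cdot\nabla u
\le C\,\frac\varepsilon E\,\|v\|^2_{H^1(\R^n)} .
\]
The terms with $j<K$ are at most $C|h_j|\,\|v\|^2_{H^1(\R^n)}$ in absolute
value. Those with $j>K$ are at most $C(z,z)$ in absolute value, because $u=-z$
on $D_j$. This leaves a bound for $h_K\|\nabla u\|^2_{L^2(D_K)}$. Since
$\nabla v=\nabla u+\nabla z$ and $h_K\le1$, we conclude that
\begin{equation}\label{key}
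h_K\|\nabla v\|^2_{L^2(D_K)}\le C\Big((z,z)+\tau^2\|v\|^2_{H^1(\R^n)}\Big).
\end{equation}

By \eqref{key}, the map $[z,\tau v]\mapsto\int F\cdot\nabla v$ is a well
defined linear functional, of norm at most $Ch_K^{-1/2}\|F\|_{L^2}$, on a
subspace of the Hilbert space $H^1_0(\Omega)\times H^1(\R^n)$. Here the first
factor carries the product $(\cdot,\cdot)$. The Riesz theorem, applied on the
closure of this subspace, gives $w\in H^1_0(\Omega)$ and $g\in H^1(\R^n)$ such
that
\[
(w,w)+\|g\|^2_{H^1(\R^n)}\le Ch_K^{-1}\|F\|^2_{L^2},\qquad
\int_{\R^n}F\cdot\nabla v=(w,z)+\tau\langle g,v\rangle_{H^1(\R^n)}
\]
for all $v\in C_0^\infty(\W)$. Since $(w,u)=0$, we have $(w,z)=(w,v)$. Both
\eqref{wbound} and \eqref{weq} follow.
\end{proof}

\subsection{Proof of the compactness property}

\begin{proof}[Proof of Proposition \ref{comp}]
Let $x\in D^m$. Either $B_{r_0/2}(x)\subset D^m$, or this ball contains a point
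of $\partial D^m$. In the second case $D^m$ contains the cone
$\{|y|<r_0/2,\ y_n>L|y'|\}$, written in the coordinates at that point. In both
cases $|D^m\cap B_{r_0}(x)|\ge cr_0^n$, with $c=c(n,L)>0$. A connected set
containing two points at distance $d$ contains at least $d/(2r_0)$ points at
mutual distance at least $2r_0$. Hence
$\operatorname{diam}D^m\le2Nr_0/c$.

Now let all the $D^m$ lie in a ball $B$. The signed distances
\[
s^m=\dist(\cdot,\R^n\setminus D^m)-\dist(\cdot,D^m)
\]
are uniformly Lipschitz and locally uniformly bounded. So a subsequence
converges locally uniformly to a function $s$. Put $D=\{s>0\}$. Then (a) holds.

Suppose that $s(P)=0$. Since $|s^m|=\dist(\cdot,\partial D^m)$, there are
$P^m\in\partial D^m$ with $P^m\to P$. Along a further subsequence, which does
not change $s$, the coordinate systems at $P^m$ converge, and the graph
functions converge uniformly to an $L$-Lipschitz function $\varphi$ with
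$\varphi(0)=0$. In the limit coordinates, each point of $Q_{r_0}$ above the
graph of $\varphi$ has a fixed neighbourhood which lies in $D^m$ for large $m$
in this subsequence. Each point below the graph has one which lies outside
$D^m$. Therefore, in $Q_{r_0}$,
\begin{equation}\label{chart}
s>0\ \text{ above the graph of }\varphi,\qquad s<0\ \text{ below it},\qquad
s=0\ \text{ on it}.
\end{equation}
This proves (c), and in particular $D\ne\emptyset$. It also shows that
$\overline D=\{s\ge0\}$ and that $\{s=0\}$ is a null set, whence (b).

It remains to see that $D$ is connected. By \eqref{chart}, every point of
$\overline D$ has a neighbourhood whose intersection with $D$ is connected: at
a boundary point take $B'_r\times(-r_0,r_0)$ with $r=r_0/(1+L)$. So if $D$ were
the disjoint union of two non-empty open sets, their closures would be disjoint
compact sets. These would have disjoint open neighbourhoods $U'$ and $U''$.
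On the compact set $\overline B\setminus(U'\cup U'')$ we have $s<0$, so
$D^m\subset U'\cup U''$ for large $m$. By (a), $D^m$ would also meet both $U'$
and $U''$, contrary to its connectedness.
\end{proof}

\end{document}
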